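\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Killing spinors on manifolds with parallel skew torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
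\subjclass[2020]{Primary 53C27; Secondary 53C25, 58J50}
\keywords{Killing spinors, connections with torsion, Dirac operator, Sasakian manifolds}

\begin{abstract}
We classify Killing spinors with torsion on manifolds with parallel skew torsion, in every dimension $n\geq 4$. A non-zero Killing number occurs only for nearly K\"ahler $6$-manifolds, nearly parallel $\G_2$-manifolds and $\eta$-Einstein Sasakian manifolds. As an application we determine all limiting manifolds of the twistorial eigenvalue estimate of Agricola, Becker-Bender and Kim.
\end{abstract}

\maketitle

\section{Killing spinors with torsion}

Let $(M^n,g)$ be a connected Riemannian spin manifold of dimension $n\geq4$, with complex spinor bundle $\Sigma$. Fix a $3$-form $T\neq0$ and write $T_X=X\hk T$. The form determines a line of metric connections,
\[
\nabla^s_XY=\nabla^g_XY+2s\,T(X,Y),\qquad \nabla^s_X\psi=\nabla^g_X\psi+s\,T_X\cdot\psi ,\qquad s\in\R .
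\]
The connection $\nabla:=\nabla^{1/4}$ has torsion $T$. Throughout the paper we assume that
\[
\nabla T=0 .
\]
A \emph{Killing spinor with torsion} is a non-trivial solution of
\begin{equation}\label{K}
\nabla^s_X\psi=\kappa\,X\cdot\psi ,
\end{equation}
where the Killing number $\kappa\in\C$ is constant. For $s=0$ this is the Riemannian Killing equation. It governs the limiting case of Friedrich's inequality \cite{Fr80}, and B\"ar \cite{Baer} described the complete, simply-connected manifolds with real Killing spinors. We always suppose $s\neq0$.

Agricola, Becker-Bender and Kim \cite{ABK} proved an analogue of Friedrich's inequality for the operator $D=D^g+\frac14T$, which generalizes Kostant's cubic Dirac operator. If $M^n$ is compact, the first eigenvalue $\lambda$ of $D^2$ satisfies
\begin{equation}\label{est}
\lambda\ \geq\ \frac{n}{4(n-1)}\,\Scal^g_{\min}+\frac{n(n-5)}{8(n-3)^2}\,\|T\|^2+\frac{n(4-n)}{4(n-3)^2}\,\mu^2_{\max},
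\end{equation}
where $\mu^2_{\max}$ is the largest eigenvalue of $T^2$ on spinors. They introduced equation \eqref{K}, with $s=\frac{n-1}{4(n-3)}$, in order to study the case of equality. Examples are known on nearly K\"ahler $6$-manifolds, on nearly parallel $\G_2$-manifolds, on two Stiefel manifolds and, more generally, on Tanno deformations of Sasaki--Einstein manifolds, see \cite{ABK}, \cite{BB}, \cite{Chr}. Chrysikos \cite{Chr} investigated the solutions that are $\nabla$-parallel. Agricola and H\"oll \cite{AH} related \eqref{K} to parallel spinors on the cone. The connection on the cone has torsion, so Berger's list does not apply to it. To our knowledge, neither the solutions of \eqref{K} nor the limiting manifolds of \eqref{est} have been classified.

This paper solves both problems. For $\kappa\neq0$ and any $s\neq0$, the manifold is locally nearly K\"ahler of dimension six, nearly parallel $\G_2$, or homothetic to an $\eta$-Einstein Sasakian manifold, and $T$ is the characteristic torsion of this structure (Theorem \ref{main}). No compactness, completeness or irreducibility is needed. The case $\kappa=0$ leads to compact Lie groups (Theorem \ref{zero}), and the limiting manifolds of \eqref{est} fall into four families (Theorem \ref{limit}).

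It is known that $T^2$ acts as a scalar on $\nabla$-parallel spinors \cite{AF2}, and Friedrich \cite{Fr07} used this fact to restrict the possible torsion forms in dimension seven. We use a restriction of the same kind. A polynomial in $T$ of degree at most two acts as a scalar on a solution of \eqref{K}, and hence on all its covariant derivatives. Together with the Bianchi identities, this determines $T$.

\section{The integrability conditions}

Our Clifford relation is $X\cdot X=-|X|^2$. We usually omit the dot, and $\la\,,\ra$ denotes the real part of the Hermitian product. Let $e_i$ be an orthonormal frame and put
\[
T_i=e_i\hk T,\qquad \sigma=\frac12\sum T_i\wedge T_i,\qquad g(SX,Y)=\sum_{i,j}T(X,e_i,e_j)\,T(Y,e_i,e_j).
\]
Then $\tr S=6\|T\|^2$. We have $[\omega,X]=2\,X\hk\omega$ for any even form $\omega$, and the following standard relations hold in the Clifford algebra:
\begin{gather}
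XT+TX=-2T_X,\qquad T^2=\|T\|^2-2\sigma,\qquad X\hk\sigma=-\tfrac14[T^2,X]=-\tfrac12[T_X,T],\label{C1}\\
\sum e_iT_i=\sum T_ie_i=3T,\qquad \sum e_iTe_i=(n-6)T,\qquad \sum T_i^2=-T^2-2\|T\|^2 .\label{C2}
\end{gather}
The endomorphism $T$ of $\Sigma$ is Hermitian and parallel. Its eigenvalues $\mu$ are constant and its eigenbundles $\Sigma_\mu$ are parallel. The projection onto $\Sigma_\mu$ is denoted by $\pr_\mu$. Since $n\neq3$, the middle formula of \eqref{C2} shows that $T$ does not act as a scalar.

The curvature $R$ of $\nabla$ is pair symmetric, its Bianchi sum is the parallel form $\sigma$, and
\begin{equation}\label{half}
\Ric=\Ric^g-\tfrac14S,\qquad \sum e_i\,R(X,e_i)=-\tfrac12\Ric(X)+\tfrac12\,X\hk\sigma\quad\text{on }\Sigma ,
\end{equation}
see \cite{FI}. We introduce
\[
t:=\tfrac14-s\neq\tfrac14,\qquad A_X:=\kappa X+t\,T_X .
\]
Equation \eqref{K} now reads $\nabla_X\psi=A_X\psi$. Since $A$ is parallel, repeated differentiation gives the following fact.

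\begin{lem}\label{words}
If a solution $\psi$ takes values in a $\nabla$-parallel subbundle of $\Sigma$, then so do all products $A_{X_1}\cdots A_{X_k}\psi$.
\end{lem}

The connection $\nabla-A$ has curvature $F(X,Y)=R(X,Y)+[A_X,A_Y]-A_{T(X,Y)}$. To contract it we use \eqref{half} together with
\begin{gather*}
\sum e_i[X,e_i]=2(n-1)X,\qquad [X,T_Y]+[T_X,Y]=4\,T(X,Y),\qquad \sum e_i\,T(X,e_i)=2T_X,\\
\sum e_i\,T_{T(X,e_i)}=X\hk\sigma+SX,\qquad \sum e_i[T_X,T_i]=-4\,X\hk\sigma+2SX .
\end{gather*}
The result is
\begin{equation}\label{F}
\sum e_i\,F(X,e_i)=\frac{1-4t}{2}\,\big((1+2t)\,X\hk\sigma-4\kappa\,T_X-BX\big),
\end{equation}
where the symmetric endomorphism $B$ is defined by
\begin{equation}\label{B}
(1-4t)\,B=\Ric+2t(1-2t)\,S-4(n-1)\kappa^2\,\Id .
\end{equation}
Every solution therefore satisfies the integrability condition (compare \cite{ABK}, \cite{BB})
\begin{equation}\label{I}
BX\cdot\psi=\big((1+2t)\,X\hk\sigma-4\kappa\,T_X\big)\psi ,
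\end{equation}
as well as its contraction
\begin{equation}\label{I2}
\big((1+2t)\,T^2+6\kappa\,T\big)\psi=\big((1+2t)\|T\|^2+\tfrac12\tr B\big)\psi .
\end{equation}
By \eqref{C1}, the operators involved act on a spinor $\varphi\in\Sigma_\mu$ as
\begin{equation}\label{A}
A_X\varphi=\big(\kappa-\tfrac t2(T+\mu)\big)X\varphi,\qquad \big((1+2t)\,X\hk\sigma-4\kappa T_X\big)\varphi=h(T,\mu)\,X\varphi,
\end{equation}
with the polynomial
\[
h(\theta,\mu):=-\tfrac14(1+2t)(\theta^2-\mu^2)+2\kappa(\theta+\mu).
\]
We need two further identities.

\begin{lem}\label{tw}
Let $\psi$ be a section of $\Sigma_\mu$ such that $\nabla^s_X\psi=X\varphi$ for some spinor field $\varphi$. Then
\[
\big((n-6)\,T+n\mu\big)\varphi=4t\,(\mu^2-\|T\|^2)\,\psi .
\]
\end{lem}

\begin{proof}
The spinor $\nabla_X\psi=X\varphi+tT_X\psi$ lies in $\Sigma_\mu$, so $\sum e_i(T-\mu)(e_i\varphi+tT_i\psi)=0$. Now use \eqref{C2} and $\sum e_iTT_i=-2\sum T_i^2-3T^2=4\|T\|^2-T^2$.
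\end{proof}

\begin{lem}\label{closed}
The $4$-form $\sum_{i,j}e_i\wedge(\nabla_{e_i}\Ric)(e_j)\wedge T_j$ vanishes.
\end{lem}

\begin{proof}
The tensor $W=\nabla_ZR$ has all symmetries of a Riemannian curvature tensor, and $W(X,Y)$ annihilates $T$. Define $2$-forms $G_U$ by
\[
G_U(X,Y)=\sum_{k<l}W(X,Y,e_k,e_l)\,T(U,e_k,e_l).
\]
By the first Bianchi identity, the equation $\sum_k(W(X,e_k)\,T)(e_k,Y,U)=0$ becomes
\[
T(\Ric_WX,Y,U)+G_U(X,Y)+G_Y(U,X)=0 .
\]
Its cyclic sum is $\sum\Ric_W(e_j)\wedge T_j=-2\sum e_j\wedge G_{e_j}$. Next, the cyclic sum of $R(T(X,Y),Z)$ vanishes, because $R$ is pair symmetric and annihilates $T$. Hence $\nabla R$ satisfies the second Bianchi identity without a torsion term. This means that $G_U(X,Y)$ has zero skew-symmetrization in $Z,X,Y$, and the claim follows.
\end{proof}

\section{The action of the torsion form on Killing spinors}

The Killing number is real. Otherwise the imaginary part of \eqref{I2} would allow only one eigenvalue $\mu$ with $\pr_\mu\psi\neq0$. Lemma \ref{tw} then gives
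\begin{equation}\label{kappa}
(n-3)\,\mu\,\kappa=2t\,(\mu^2-\|T\|^2),
\end{equation}
so that $\mu=0$ and $t=0$. For $t=0$ and $\kappa\neq0$ the products of Lemma \ref{words} span $\Sigma$. Thus $T$ would vanish.

From here to the end of Section \ref{exc} we suppose $\kappa\in\R\setminus\{0\}$. Then $A_X$ is skew-Hermitian and solutions have constant length.

\begin{prop}\label{split}
If $\psi$ solves \eqref{K}, then so does each component $\pr_\mu\psi$.
\end{prop}

\begin{proof}
The function on the right of \eqref{I2} takes finitely many values, so it is constant. Hence $\psi$ has at most two components, and we may assume
\[
\psi=\psi_1+\psi_2\in E:=\Sigma_{\mu_1}\oplus\Sigma_{\mu_2},\qquad \mu_1\neq\mu_2,\qquad (1+2t)(\mu_1+\mu_2)=-6\kappa .
\]
It suffices to show that $A_X\psi_j\in\Sigma_{\mu_j}$. Put
\[
a_j=\kappa-t\mu_j,\qquad a=\frac{a_1+a_2}2=\kappa\,\frac{1+3t}{1+2t},\qquad u_{jk}=\pr_{\mu_j}(X\psi_k).
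\]
By \eqref{A}, the $E$-components of $A_X\psi_1$ and $A_X\psi_2$ are $a_1u_{11}+au_{21}$ and $au_{12}+a_2u_{22}$. The operator
\[
\sum A_{e_i}^2=-n\kappa^2-2t^2\|T\|^2+6\kappa t\,T-t^2T^2
\]
acts on $\psi_1$ and $\psi_2$ by scalars with difference $6ta(\mu_1-\mu_2)$.

Suppose first that $a=0$. Then the $E$-components of $A_X\psi_1$ and $A_X\psi_2$ are orthogonal, and their $E^\perp$-components are opposite. Since $\sum\la A_{e_i}\psi_1,A_{e_i}\psi_2\ra=0$, the latter vanish and we are done.

Now let $a\neq0$. If $t=0$, Lemma \ref{words} gives $E=\Sigma$. If $t\neq0$, each $\psi_j$ is a combination of $\psi$ and $\sum A_{e_i}^2\psi$. Thus $A_X\psi_j\in E$, and the $E^\perp$-component of $X\psi_j$ belongs to the eigenvalue $2\kappa/t-\mu_j$. In both cases the $E^\perp$-components of $X\psi_1$ and $X\psi_2$ are orthogonal, and $\la X\psi_1,X\psi_2\ra=0$ yields
\[
q:=\la u_{11},u_{12}\ra=-\la u_{22},u_{21}\ra .
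\]
It remains to prove $u_{12}=u_{21}=0$. We may assume $BX=bX$. With $\varepsilon=\kappa(\mu_1-\mu_2)/2\neq0$ we have
\[
h(\mu_j,\mu_j)=4\kappa\mu_j,\qquad h(\mu_1,\mu_2)=4\kappa\mu_1-\varepsilon,\qquad h(\mu_2,\mu_1)=4\kappa\mu_2+\varepsilon .
\]
Put $w_j=u_{j1}+u_{j2}$, $x_1=(4\kappa\mu_1-b)/\varepsilon$ and $x_2=(b-4\kappa\mu_2)/\varepsilon$. Projecting \eqref{I} onto $\Sigma_{\mu_1}$ and $\Sigma_{\mu_2}$ we obtain
\[
u_{12}=x_1w_1,\qquad u_{21}=x_2w_2,\qquad x_1+x_2=8 .
\]
Pair the first equation with $\psi_1$ and the second with $\psi_2$. The number $p=\la X\psi_2,\psi_1\ra$ then satisfies $p=x_1p=x_2p$, so $p=0$. By linearity, $\la X\psi_2,\psi_1\ra$ vanishes for all $X$ and at all points. Its derivative in the direction $X$ gives
\[
\la a_1u_{11}+au_{12},u_{12}\ra=\la au_{21}+a_2u_{22},u_{21}\ra,\qquad\text{that is,}\qquad q+|u_{12}|^2=-q+|u_{21}|^2 .
\]
The two sides of the last equation are $x_1|w_1|^2$ and $x_2|w_2|^2$. Call their common value $m$. Then $|u_{12}|^2=x_1m$ and $|u_{21}|^2=x_2m$. Adding the two sides we get $2m=8m$. Hence $m=0$ and $u_{12}=u_{21}=0$.
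\end{proof}

We may therefore assume $T\psi=\mu\psi$ and $|\psi|=1$. Since $T$ is not a scalar, Lemma \ref{words} excludes $t=0$. We put
\[
\nu:=\kappa/t\neq0,\qquad \mu':=2\nu-\mu .
\]
The spinor $A_X\psi=\frac t2(\mu'-T)X\psi$ lies in $\Sigma_\mu$. Together with \eqref{kappa} this gives
\begin{equation}\label{two}
X\psi\in\Sigma_\mu+\Sigma_{\mu'},\qquad \|T\|^2=\mu^2-\frac{n-3}{2}\,\mu\nu .
\end{equation}
In particular $\mu\neq0$. By \eqref{C2} we have $\sum\la Te_i\psi,e_i\psi\ra=(6-n)\mu$. This implies $\mu'\neq\mu$, that is $\nu\neq\mu$, as well as
\begin{equation}\label{r}
(3-r)\,\mu=(n-r)\,\nu,\qquad\text{where}\quad r:=\sum|\pr_\mu(e_i\psi)|^2 .
\end{equation}
Thus $r$ is constant. We treat $r=0$ and $r>0$ separately.

\section{Killing spinors with $r=0$}

In this case $X\psi\in\Sigma_{\mu'}$ for all $X$. Consequently
\[
T_X\psi=-\nu X\psi,\qquad \nabla\psi=0,\qquad \nabla^g_X\psi=\frac\nu4\,X\psi .
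\]
This is the situation considered in \cite{Chr}. Formulas \eqref{two} and \eqref{r} give
\[
\mu=\frac n3\,\nu,\qquad \|T\|^2=\frac{n(9-n)}{18}\,\nu^2 ,
\]
so $n\leq8$. For $n=4$ we have $T^2=\|T\|^2$, which contradicts these values. For $n=5$ and $n=8$ the spectrum of $T$ is symmetric about zero. Indeed, $T$ acts as $\pm i*T$ in the first case and anticommutes with the volume element in the second. Hence $2\mu^2\leq\tr T^2=2^{[n/2]}\|T\|^2$. This reads $50\leq40$ and $128\leq64$, respectively. Only $n=6$ and $n=7$ remain.

In these two dimensions the spin representation is real, so we can take $\psi$ real. A Killing spinor of this kind defines a strict nearly K\"ahler structure \cite{Gr} or a nearly parallel $\G_2$-structure \cite{FKMS}. The connection $\nabla$ preserves the structure and has skew torsion. It is therefore the characteristic connection, which is unique \cite{FI}. Conversely, the characteristic torsion of either structure is parallel, and the Killing spinors defining the structure are $\nabla$-parallel \cite{FI}. They solve \eqref{K} for every $s$, with $\kappa=t\nu$. We have proved the following.

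\begin{prop}\label{r0}
The solutions with $r=0$ are the $\nabla$-parallel Killing spinors of strict nearly K\"ahler $6$-manifolds and of nearly parallel $\G_2$-manifolds, where $T$ is the characteristic torsion.
\end{prop}

The spectrum of $T$ is $\{\pm2\nu,0\}$ for $n=6$ and $\{7\nu/3,-\nu/3\}$ for $n=7$. Thus $\mu^2=\mu^2_{\max}$.

\section{Killing spinors with $r>0$ and $s\neq-1/4$}\label{gen}

Here $t\neq1/2$. We have
\begin{equation}\label{hh}
h(\mu,\mu)=4t\nu\mu,\qquad h(\mu',\mu)=4t\nu\mu+(1-2t)\,\nu\,(\mu-\nu),
\end{equation}
and these two constants are different. By \eqref{I}, \eqref{A} and \eqref{two} they are the only possible eigenvalues of $B$. The corresponding eigenbundles satisfy
\[
TM=V_0\oplus V_1,\qquad V_0\cdot\psi\subset\Sigma_\mu,\qquad V_1\cdot\psi\subset\Sigma_{\mu'},\qquad \dim V_0=r .
\]
Let $\pi$ be the projection onto $V_0$, and put $c=t(\nu-\mu)\neq0$. Then
\begin{equation}\label{pi}
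\nabla_X\psi=c\,\pi(X)\psi,\qquad T_X\psi=-\mu X\psi\ \ (X\in V_0),\qquad T_Y\psi=-\nu Y\psi\ \ (Y\in V_1).
\end{equation}

\begin{lem}
The bundles $V_0$ and $V_1$ are $\nabla$-parallel.
\end{lem}

\begin{proof}
The symmetric endomorphism $\nabla_Z\pi$ interchanges $V_0$ and $V_1$. Consider the $3$-form $\Omega(X,Y,Z)=\la(X\wedge Y)\psi,Z\psi\ra$. Differentiate the relation $\pi(X)\psi\in\Sigma_\mu$ and pair the result with $Y\psi\in\Sigma_{\mu'}$. This gives
\begin{equation}\label{dpi}
g\big((\nabla_Z\pi)X,Y\big)=c\,\Omega(\pi Z,X,Y),\qquad X\in V_0,\ Y\in V_1 .
\end{equation}
Choose a frame adapted to the splitting and put $\beta_j=\sum_ie_i\wedge(\nabla_{e_i}\pi)e_j$. By \eqref{B}, $\nabla\Ric$ is a non-zero multiple of $\nabla\pi$. Lemma \ref{closed} therefore gives $\sum\beta_j\wedge T_j=0$. For any two $2$-forms we have
\[
\la(\beta\wedge\omega)\psi,\psi\ra=g(\beta,\omega)-\la\beta\psi,\omega\psi\ra .
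\]
The sum $\sum g(\beta_j,T_j)$ vanishes because $\nabla_{e_i}\pi$ is symmetric. Using \eqref{pi} and \eqref{dpi} we obtain
\[
0=-\sum_j\la\beta_j\psi,T_j\psi\ra=c\,(\nu-\mu)\sum_{e_i,e_j\in V_0}\ \sum_{e_k\in V_1}\Omega(e_i,e_j,e_k)^2 .
\]
Now \eqref{dpi} shows that $\nabla\pi=0$.
\end{proof}

\begin{lem}
The bundle $V_0$ has rank one.
\end{lem}

\begin{proof}
Since $\pi$ is parallel, $\psi$ and its covariant derivatives span the module $U=\mathrm{Cl}(V_0)\psi$. Hence $U\subset\Sigma_\mu$, and $T_X=-\mu X$ on $U$ for every $X\in V_0$. Suppose that $X,Z\in V_0$ are orthonormal. From $[T_X,Z]=2T(X,Z)$ we see that $XZ$ acts on $U$ as the vector $Y=-T(X,Z)/\mu$. This is a unit vector orthogonal to $X$ and $Z$. It lies in $V_0$, because $Y\psi\in\Sigma_\mu$. Thus $XZY=-1$ on $U$. A fourth orthonormal vector in $V_0$ would preserve $U$ and anticommute with $XZY$, which is impossible. So $r=3$, and \eqref{r} gives $n=3$, a contradiction.
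\end{proof}

Let $\xi$ be a local unit section of $V_0$, with dual form $\eta$. It is $\nabla$-parallel. For $Y\in V_1$ we differentiate the relation $Y\psi\in\Sigma_{\mu'}$ along $\xi$ and find $Y\xi\psi\in\Sigma_{\mu'}$. Thus $T_Y$ acts as $-\nu Y$ on both $\psi$ and $\xi\psi$. The relation $[T_Y,\xi]=2T(Y,\xi)$ now gives
\begin{equation}\label{pure}
Y\xi\,\psi=JY\cdot\psi,\qquad JY:=\frac1\nu\,T(\xi,Y).
\end{equation}
The map $J$ is skew-symmetric and isometric on $V_1$, so it is a complex structure. In particular $n=2k+1$ and $\mu=k\nu$. Write $T=\eta\wedge T_\xi+T'$. By \eqref{pure} we have
\[
\big(Y\hk(\eta\wedge T_\xi)\big)\psi=-\nu\,\xi\cdot JY\cdot\psi=-\nu Y\psi .
\]
Hence $(X\hk T')\psi=0$ for all $X$. The last formula of \eqref{C2}, applied to $T'$, forces $T'=0$.

We rescale the metric so that $|\nu|=2$ and put $\Phi=-\frac\nu2J$. The equations $\nabla\xi=0$ and $\nabla\Phi=0$ become
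\[
\nabla^g_X\xi=-\Phi X,\qquad (\nabla^g_X\Phi)Y=g(X,Y)\,\xi-\eta(Y)\,X .
\]
The structure is Sasakian, and $T=\eta\wedge d\eta$ is its characteristic torsion. The tensor $S$ has the eigenvalue $(n-1)\nu^2$ on $V_0$ and $2\nu^2$ on $V_1$. By \eqref{B}, the condition that $B$ have the eigenvalues \eqref{hh} is equivalent to $\Ric=0$ on $V_0$ and $\Ric=(k-1)(1-2t)\nu^2$ on $V_1$. In terms of the Riemannian Ricci tensor this means
\begin{equation}\label{eta}
\Ric^g=(n-1)\,g+4s(n-3)\,(g-\eta\otimes\eta).
\end{equation}

Conversely, consider a Sasakian spin manifold. Its characteristic torsion is parallel \cite{FI}. Let $L_\pm\subset\Sigma$ be the two line bundles of pure spinors, defined by $\Phi Y\cdot\psi=\pm iY\psi$ for $Y\perp\xi$. They are $\nabla$-parallel, and $\xi$ acts on each of them by $i$ or $-i$. So each satisfies \eqref{pure} for exactly one value $\nu=\pm2$. On such a line we have
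\[
T_Y=-\nu Y,\qquad T_\xi=-k\nu\,\xi,\qquad T=k\nu .
\]
Moreover, $L_+\oplus L_-$ is the eigenbundle of $T^2$ for its largest eigenvalue $4k^2$. For $\kappa=t\nu$ the connection $\nabla-A$ preserves the line, so its curvature there is $i\omega$ for a real $2$-form $\omega$. If \eqref{eta} holds, then \eqref{F} gives $(X\hk\omega)\psi=0$, and the connection is flat. Its parallel sections are Sasakian quasi-Killing spinors in the sense of Friedrich and Kim \cite{FK}. We summarize the discussion.

\begin{prop}\label{r1}
If $r>0$ and $s\neq-1/4$, then $M^n$ is locally homothetic to a Sasakian manifold with $T=\eta\wedge d\eta$ and Ricci tensor \eqref{eta}, and $\psi$ is a section of $L_+\oplus L_-$. Conversely, for any $s\neq0$, a simply-connected Sasakian spin manifold satisfying \eqref{eta} has a solution of \eqref{K} in each of $L_+$ and $L_-$, with $|\kappa|=|2s-\frac12|$.
\end{prop}

\section{Killing spinors with $r>0$ and $s=-1/4$}\label{exc}

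For $t=1/2$ the two constants \eqref{hh} coincide. The integrability condition now says that
\begin{equation}\label{nE}
\Ric=\big((n-1)\nu^2-2\nu\mu\big)\,\Id .
\end{equation}
Fix a point and denote its tangent space by $V$. The subspace $V\oplus\Lambda^2V$ of the Clifford algebra is a copy of $\mathfrak{spin}(n+1)$ acting irreducibly on spinors. On $\R e_0\oplus V$ the element $A_X=\frac12(\nu X+T_X)$ acts by
\[
a_X(e_0)=\nu X,\qquad a_X(Y)=T(X,Y)-\nu\,g(X,Y)\,e_0 .
\]
Let $\mathfrak h\subset\Lambda^2V$ be the stabilizer of $T$. Let $U$ be the smallest complex subspace that contains $\psi$ and is invariant under $\mathfrak h$ and all $A_X$. The algebra $\mathfrak h$ preserves $\Sigma_\mu$ and normalizes the span of the $A_X$. Lemma \ref{words} therefore shows that $U\subset\Sigma_\mu$.

The identity component of the stabilizer of $U$ is thus a proper closed subgroup of $\Spin(n+1)$. It is transitive on the sphere, since $a_X(e_0)=\nu X$. By the classification of Montgomery, Samelson and Borel \cite[7.13]{Besse}, its image in $\mathrm{SO}(n+1)$ lies in a conjugate of one of the groups
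\[
\mathrm U(m),\qquad \Sp(m)\Sp(1)\ \ (m\geq2),\qquad \Spin(9),\qquad \G_2,\qquad \Spin(7).
\]
Let $\g$ be the Lie algebra of this group. It contains $\mathfrak h$ and all $a_X$.

We begin with the algebraic consequences. In the first three cases, let $L$ be the complex, quaternionic or Cayley line through $e_0$, and put $H=L^\perp$. The elements of $\g$ have two properties:
\begin{enumerate}
\item the block $L\to H$ is a multiple of an isometric embedding;
\item if the block $L\to L$ vanishes, the block $H\to H$ commutes with a fixed orthogonal complex structure (for $\mathfrak{spin}(9)$ it is zero).
\end{enumerate}
For $X\in L\cap V$ we have $a_X(e_0)\in L$. By (1), $T(X,X',Y)=0$ for all $X,X'\in L\cap V$ and $Y\in H$. Hence (2) applies to $a_Y$ for every $Y\in H$. A $3$-form all of whose contractions are of type $(1,1)$ is zero, so $T$ vanishes on $H$. Applying (1) to $a_Y$ we find
\begin{equation}\label{SH}
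S=2(\dim L-1)\,\nu^2\,\Id\quad\text{on }H .
\end{equation}
In the last two cases $\g$ annihilates a unit spinor $\varphi$ in one of the irreducible Clifford modules. Then $T_X\varphi=-\nu X\varphi$, and \eqref{C2} gives $n\nu^2=|T\varphi|^2+2\|T\|^2$. Thus
\begin{equation}\label{SG}
\tr S\leq3n\,\nu^2 .
\end{equation}

Suppose now that $\g\neq\mathfrak u(m)$. The connection $\nabla-\frac12a$ on $\R e_0\oplus TM$ is given by
\[
Y\longmapsto\nabla^g_XY+\frac\nu2\,g(X,Y)\,e_0,\qquad e_0\longmapsto-\frac\nu2\,X .
\]
Its curvature takes values in $\g$ and annihilates $e_0$. It is the difference of $R^g$ and the tensor of constant curvature $\nu^2/4$. An algebraic curvature tensor with values in one of the last four algebras is Einstein \cite[Chapters 10 and 14]{Besse}. This one has $e_0$ in its nullity, so it is Ricci-flat. Hence $\Ric^g=\frac14(n-1)\nu^2$, and \eqref{half} and \eqref{nE} give
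\[
S=\big(8\nu\mu-3(n-1)\nu^2\big)\,\Id .
\]
We take the trace and insert \eqref{two}. The result is
\[
(3\mu-n\nu)\,\big(2\mu-3(n-1)\nu\big)=0 .
\]
By \eqref{r} the first factor equals $r(\mu-\nu)\neq0$. Therefore $S=9(n-1)\nu^2\,\Id$, in contradiction to \eqref{SH} or \eqref{SG}.

So $\g=\mathfrak u(m)$. If the unit vector $\xi$ spans $L\cap V$, then $T=\eta\wedge T_\xi$, and $T_\xi/\nu$ is a complex structure on $H$ by \eqref{SH}. The line $\R\xi$ is an eigenspace of $S$, so $\xi$ extends locally to a $\nabla$-parallel field. As in Section \ref{gen}, the manifold is locally homothetic to a Sasakian one. Since $\Ric(\xi)=0$, formula \eqref{nE} gives $\Ric=0$ and $2\mu=(n-1)\nu$. The first equation is \eqref{eta} for $s=-1/4$. The second says that $\psi$ lies in $L_+\oplus L_-$.

Thus Proposition \ref{r1} holds for $s=-1/4$ as well. Combining it with Propositions \ref{split} and \ref{r0} we obtain the classification.

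\begin{thm}\label{main}
Let $(M^n,g)$, $n\geq4$, be a simply-connected spin manifold with parallel skew torsion $T\neq0$, and let $s\neq0$. The equation $\nabla^s_X\psi=\kappa X\cdot\psi$ has a non-trivial solution for some $\kappa\in\C\setminus\{0\}$ if and only if $s\neq1/4$ and, up to homothety, $T$ is the characteristic torsion of one of the following geometries:
\begin{enumerate}
\item a strict nearly K\"ahler manifold of dimension six;
\item a nearly parallel $\G_2$-manifold;
\item a Sasakian manifold with $\Ric^g=(n-1)\,g+4s(n-3)\,(g-\eta\otimes\eta)$.
\end{enumerate}
The Killing number is real. In the first two cases the solutions are the $\nabla$-parallel Riemannian Killing spinors. In the third case $|\kappa|=|2s-\frac12|$, and the solutions span a two-dimensional space of sections of $L_+\oplus L_-$.
\end{thm}

In particular, there are no such spinors in even dimensions $n\neq6$.

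\section{Killing spinors with $\kappa=0$}

Suppose that $\nabla^s\psi=0$ with $s\neq0,\frac14$. If $n\geq5$, we also assume $s\neq\frac34$.

We first show that $\sigma=0$. This is automatic for $n=4$. For $n\geq5$ we have $1+2t\neq0$, so \eqref{I2} places $\psi$ in an eigenbundle of $T^2$. Let $\g_T$ be the Lie algebra generated by the forms $T_X$ at a point. By Lemma \ref{words}, $\sigma$ acts as a scalar on the $\g_T$-module $U$ generated by $\psi$.

We use the skew-torsion holonomy theorem (\cite{AF1}, \cite{Nagy}, \cite{OR}). It provides orthogonal splittings
\[
V=\ker T\oplus V_1\oplus\dots\oplus V_l,\qquad T=\sum T^{(j)},\qquad \g_T=\bigoplus\g_j ,
\]
where $T^{(j)}\in\Lambda^3V_j$ and $\g_j\subset\so(V_j)$ is irreducible. Moreover, either $\g_j=\so(V_j)$, or $T^{(j)}$ is the bracket of a simple Lie algebra. Accordingly $\sigma=\sum\sigma_j$, and $\sigma_j=0$ is the Jacobi identity for $T^{(j)}$.

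Suppose that $\sigma_j\neq0$. Then $\g_j=\so(V_j)$ and $\dim V_j\geq5$. The submodule of $\Lambda^4V_j$ generated by $[\g_j,\sigma_j]$ contains $\sigma_j$ and annihilates $U$. It is a proper submodule, since a non-zero decomposable form is invertible. Hence $\dim V_j=8$ and $\sigma_j$ is self-dual or anti-self-dual. Then $(T^{(j)})^2=\|T^{(j)}\|^2$ on one half-spin module of $V_j$. Since $T^{(j)}$ maps this module isomorphically onto the other one, the same holds there. This gives $\sigma_j=0$, a contradiction.

So $\sigma=0$, and each $V_j$ is a compact simple Lie algebra. The stabilizer of $T$ is $\so(\ker T)\oplus\g_T$. By \eqref{C1}, $T$ is parallel for every connection of the family, including $\nabla^g$. The manifold therefore splits locally according to the decomposition of $V$.

The curvature of $\nabla^s$ has the Riemannian symmetries, and it is Ricci-flat by \eqref{half} applied to the torsion $4sT$. Its component on $V_j$ takes values in $\mathrm{ad}(V_j)$ and must vanish. This is clear if $\dim V_j=3$. Otherwise the adjoint group is not transitive on the sphere. By Simons' theorem \cite{Si}, a non-zero component would then be the curvature tensor of an irreducible symmetric space, and these are never Ricci-flat. Thus $\nabla^s$ is flat with parallel torsion on these factors. They are locally Lie groups, and $\nabla^s$ is one of their two flat Cartan--Schouten connections. The remaining factor inherits a parallel spinor. The converse is immediate, and we obtain the following result.

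\begin{thm}\label{zero}
Let $s\neq0,\frac14$, and let $s\neq\frac34$ if $n\geq5$. Non-trivial $\nabla^s$-parallel spinors exist locally if and only if $M^n$ is locally a product $G\times N$ of the following kind: $G$ is a compact semisimple Lie group with a bi-invariant metric, $4sT$ is the torsion of a flat Cartan--Schouten connection of $G$, and $N$ carries a Riemannian parallel spinor. The factor $N$ may be a point.
\end{thm}

\section{The limiting manifolds of the twistorial estimate}

Let $M^n$ be compact and $s=\frac{n-1}{4(n-3)}$. Denote by $D^s$ the Dirac operator of $\nabla^s$, and by $P^s_X\psi=\nabla^s_X\psi+\frac1nX\cdot D^s\psi$ its twistor operator. The operator $D^2$ commutes with $T$ \cite{AF2}. The estimate \eqref{est} follows from the integral formula of \cite{ABK}, which for a section of $\Sigma_\mu$ reads
\[
\int|D\psi|^2=\frac n{n-1}\int|P^s\psi|^2+\int\Big(\frac{n\,\Scal^g}{4(n-1)}+\frac{n(n-5)\|T\|^2}{8(n-3)^2}+\frac{n(4-n)\mu^2}{4(n-3)^2}\Big)|\psi|^2 .
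\]
Suppose that equality holds in \eqref{est}, and choose a first eigenspinor $\psi$ in some $\Sigma_\mu$. Then $P^s\psi=0$ and $\mu^2=\mu_{\max}^2$. For $n=4$ the latter holds because $T^2$ is a scalar. We thus have $\nabla^s_X\psi=X\varphi$ for a spinor field $\varphi$. Since $|n-6|<n$ and $|\mu|$ is the operator norm of $T$, the endomorphism $(n-6)T+n\mu$ is invertible. By Lemma \ref{tw}, $\varphi$ is a constant real multiple of $\psi$. Hence $\psi$ solves \eqref{K}. Our value of $s$ is different from $0$ and $\frac14$, and it equals $\frac34$ only for $n=4$. So Theorem \ref{main} or Theorem \ref{zero} applies to the universal covering.

Conversely, all geometries in these two theorems have constant scalar curvature. Their solutions split into solutions lying in eigenbundles $\Sigma_\mu$ with $\mu^2=\mu_{\max}^2$. The integral formula shows that any such spinor on $M^n$ realizes the bound.

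\begin{thm}\label{limit}
Let $(M^n,g)$, $n\geq4$, be a compact spin manifold with parallel skew torsion $T\neq0$. Equality holds in \eqref{est} if and only if $M^n$ carries a Killing spinor with torsion for $s=\frac{n-1}{4(n-3)}$. In this case the universal covering is, up to homothety, one of the following:
\begin{enumerate}
\item a strict nearly K\"ahler $6$-manifold with its characteristic torsion;
\item a nearly parallel $\G_2$-manifold with its characteristic torsion;
\item a Sasakian manifold with $T=\eta\wedge d\eta$ and $\Ric^g=(n-1)(2g-\eta\otimes\eta)$;
\item a product $G\times N$ as in Theorem \ref{zero}, where $T$ is $\frac{n-3}{n-1}$ times the Cartan--Schouten torsion of $G$.
\end{enumerate}
Conversely, equality holds on every compact, simply-connected spin manifold in this list.
\end{thm}

\begin{NB}
The manifolds in (3) are transversally K\"ahler--Einstein with constant $2n$. Under Tanno deformation they correspond bijectively to Sasaki--Einstein manifolds. Hence the examples of \cite{BB} are, in dimensions $n\geq8$, the only simply-connected limiting manifolds with $\kappa\neq0$.
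\end{NB}

\begin{NB}
For $\kappa=0$ we make no assertion about $s=\frac14$, nor about $s=\frac34$ when $n\geq5$. These parameters play no role in Theorems \ref{main} and \ref{limit}.
\end{NB}

\end{document}
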